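\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[A short proof of a homology criterion]{A short proof of a criterion for the homology of an invariant set of a flow in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a flow in $\R^3$ has an isolating block $N$ with connected boundary, and call $K$ the set of points whose orbits never leave $N$. S\'anchez-Gabites proved that $K$ has nontrivial first \v{C}ech cohomology unless $N$ can be cut into a ball along disks that cross the tangency curves twice each. We give a simpler proof in the same generality. It takes place in the complement of $K$, where the necessary homology is computed by one Mayer--Vietoris sequence. The disks are then selected by choosing a basis for the first homology of the exterior of $N$.
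\end{abstract}

\maketitle

\section{Introduction}

Suppose we are given a continuous flow in $\R^3$ and a compact region $N$, and we ask about the set $K$ of points whose orbits stay in $N$ for all time. Since the work of Wa\.zewski \cite{wazewski} it has been known that much can be learnt about $K$ by watching the flow on $\partial N$ only. The usual setting is that of an isolating block. This is a compact $3$--manifold whose boundary is split by finitely many closed curves into a part where orbits come in and a part where they go out. Along these tangency curves, orbits touch $N$ from the outside. The cohomologies of $N$ and $K$ are compared, for instance, in \cite{churchill}, \cite{conleyeaston} and \cite{gierzkiewicz}.

Recall that a complete system of cutting disks for $N$ is a family of disjoint, properly embedded disks that cut $N$ into a single ball, and that the manifolds admitting one are the handlebodies. This paper is about the following result of S\'anchez-Gabites \cite[Theorem 1]{criterion}, in which $\check H^*$ is \v{C}ech cohomology with coefficients in $\Z_2$.

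\begin{theorem}\label{thm:main}
Let $N\subseteq\R^3$ be an isolating block for a continuous flow, with maximal invariant subset $K$. If $\partial N$ is connected and $\check H^1(K)=0$, then:
\begin{itemize}
\item[(i)] the manifold $N$ is a handlebody;
\item[(ii)] it has a complete system of cutting disks $D_1,\ldots,D_g$ in which every $\partial D_j$ meets the union of the tangency curves in exactly two points, transversally.
\end{itemize}
\end{theorem}

The theorem is used to show that $\check H^1(K)\neq0$.

\begin{example}
Let $N$ be a solid torus whose tangency curves are four parallel longitudes, a block studied in \cite[Section 3]{conleyeaston}. A meridian has to meet all four, so (ii) fails and $\check H^1(K)\neq0$.
\end{example}

It is also shown in \cite{criterion} that this criterion is sharp and can be tested by an algorithm. Those results are proved independently of Theorem \ref{thm:main} and we do not revisit them.
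\medskip

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite[Section 3]{criterion}, which develops a technique from \cite{knot}. We take from it the construction of the disks: each is swept out by the flow from an arc of entry points. The difficulty is to find enough such disks. In \cite{criterion} the group $\check H^*(N,K)$ is first transferred to the entry set through two deformations that take infinite time, using the continuity and strong excision of \v{C}ech cohomology as in \cite{churchill} and \cite{conleyeaston}. A limit of Lefschetz dualities converts cohomology classes into arcs, and intersection numbers convert the disks back into cohomology classes. The arcs are made disjoint by surgery at their crossings. Finally, the cohomology of $N$ in degrees $0$, $1$ and $2$ is followed through the cuts.

Our proof begins by removing $K$. By Alexander duality the hypothesis says that $H_1(\R^3\setminus K)=0$, and from then on only singular homology appears. Every point of $N\setminus K$ reaches $\partial N$ in finite time, in the past or in the future. So $N\setminus K$ is the union of two open sets, which Wa\.zewski's retractions deform onto the entry and exit sets, and the Mayer--Vietoris sequence of this union carries each swept disk directly to its arc (Lemma \ref{lem:shift}). The resulting isomorphism is dual to the one used in \cite{criterion}, but its proof involves no limits, duality or intersection numbers. The arcs are made disjoint all at once by stretching a collar. Nor do we follow any cohomology through the cuts: if $g$ is the genus of $\partial N$, we choose $g$ disks whose boundaries form a basis for the first homology of the exterior of $N$, and an Euler characteristic count finishes the proof.

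Section \ref{sec:prelim} collects the definitions and the classical results that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. No result of \cite{criterion} or \cite{knot} is assumed.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{}
Manifolds are topological, and $\partial M$ and $\Int M$ are the boundary and interior of a manifold $M$. A compact $3$--manifold in $\R^3$ is tame when some ambient homeomorphism makes it a polyhedron; its boundary is then collared on both sides. Surfaces will be triangulated (see \cite{moise}), and arcs in them will be polygonal. Homology is singular with coefficients in $\Z_2$. Besides the usual exact sequences we need two classical facts.

\begin{itemize}
\item[(A)] \emph{For every compact $A\subseteq\R^3$ one has $H_1(\R^3\setminus A)\cong\check H^1(A)$.} This is Alexander duality \cite[Chapter 6]{spanier}.
\item[(B)] \emph{A compact $3$--manifold $M\subseteq\R^3$ whose boundary is a $2$--sphere is a ball.} This is the Sch\"onflies theorem. Indeed, $\partial M$ has a collar in $M$ \cite{brown2}, and deleting half of it leaves a copy of $M$ bounded by a bicollared sphere. Such a sphere bounds a ball \cite{brown1}.
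\end{itemize}

\subsection{}
We write $p\cdot t$ for the position at time $t$ of the orbit through $p$. The following is a rewording of the definition in \cite{criterion}.

\begin{definition}
A tame compact $3$--manifold $N\subseteq\R^3$ is an isolating block if $\partial N=N^i\cup N^o$, where $N^i$ and $N^o$ are compact, possibly empty surfaces with $\partial N^i=\partial N^o=N^i\cap N^o$, and for each $p\in\partial N$ and all small enough $t>0$:
\begin{itemize}
\item[(i)] $p\cdot(-t)$ lies outside $N$ if $p\in N^i$, and in $\Int N$ otherwise;
\item[(ii)] $p\cdot t$ lies outside $N$ if $p\in N^o$, and in $\Int N$ otherwise.
\end{itemize}
\end{definition}

We put $\tau:=N^i\cap N^o$. Its components are the tangency curves. The entry and exit times of $p\in N$ are
\[
t^i(p):=\inf\{t\le0:p\cdot[t,0]\subseteq N\},\qquad
t^o(p):=\sup\{t\ge0:p\cdot[0,t]\subseteq N\}.
\]
They vanish exactly on $N^i$ and on $N^o$, respectively. When they are finite, $p\cdot t^i(p)\in N^i$ and $p\cdot t^o(p)\in N^o$. The maximal invariant subset $K$ is the compact subset of $\Int N$ where both are infinite.

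Both times are continuous as maps into $[-\infty,+\infty]$. To see this for $t^o$, fix $T\geq 0$. The inequality $t^o(p)<T$ says that $p\cdot[0,T]$ meets the open set $\R^3\setminus N$, while $t^o(p)>T$ says that it misses the closed set $N^o$. These are open conditions on $p$. The case of $t^i$ is symmetric.

\subsection{}
An arc or disk $X$ in a manifold $M$ is properly embedded if $X\cap\partial M=\partial X$. We only cut $N$ along disks $D=D\times\{0\}$ that have a product neighbourhood $D\times[-2,2]$ in $N$ meeting $\partial N$ in $\partial D\times[-2,2]$. To cut is to delete $D\times(-1,1)$, and the result is again a compact $3$--manifold in $\R^3$. An intersection of $\partial D$ with $\tau$ is transverse if $\partial D$ passes there from $\Int N^i$ to $\Int N^o$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N$ be an isolating block with maximal invariant subset $K$. We consider the exterior of $N$ and the set of entry points that eventually leave:
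\[
E:=\R^3\setminus\Int N,\qquad S:=\{p\in N^i:t^o(p)<+\infty\}.
\]
The set $S$ is open in $N^i$ and contains $\tau$, so it is a surface, in general noncompact, with $\partial S=\tau$. The plan is to show that the disks swept out by arcs in $S$ have boundaries that generate $H_1(E)$, and then to cut along a basis.

\subsection{}\label{subsec:sweep}
We start with the disks, which are those of \cite{criterion}. The sets
\[
U:=\{p\in N:t^i(p)>-\infty\},\qquad V:=\{p\in N:t^o(p)<+\infty\}
\]
are open in $N$, and $(p,t)\mapsto p\cdot t$ is a homeomorphism
\[
\{(p,t):p\in S,\ 0\le t\le t^o(p)\}\longrightarrow U\cap V,
\]
with inverse $q\mapsto(q\cdot t^i(q),-t^i(q))$. In these coordinates $N^i$ is given by $t=0$ and $N^o$ by $t=t^o(p)$.

Let $\gamma$ be a properly embedded arc in $S$. On $\gamma$ the function $t^o$ vanishes exactly at the two endpoints, so the region under its graph,
\[
D_\gamma:=\{p\cdot t:p\in\gamma,\ 0\le t\le t^o(p)\},
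\]
is a properly embedded disk in $N$ that misses $K$. Its boundary consists of $\gamma\subseteq N^i$ and an arc $\gamma'\subseteq N^o$. Thus \emph{$\partial D_\gamma$ meets $\tau$ in exactly two points, transversally}. Disjoint arcs give disjoint disks. The region under the graph of $t^o$ over a thin strip $\gamma\times[-2,2]\subseteq S$, with its short sides on $\tau$, is a product neighbourhood $D_\gamma\times[-2,2]$: one identifies the parallel disks by rescaling $t$ linearly.

\subsection{}
The next lemma contains all the remaining dynamics. Its proof is given in Subsection \ref{subsec:shift}.

\begin{lemma}\label{lem:shift}
For each $k\geq 0$ there is an isomorphism
\[
H_{k+1}(\R^3\setminus K,E)\cong H_k(S,\tau).
\]
When $k=1$ it takes $[D_\gamma]$ to $[\gamma]$ for every properly embedded arc $\gamma\subseteq S$.
\end{lemma}

We also need an elementary fact about surfaces, which we prove with the familiar finger move.

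\begin{lemma}\label{lem:arcs}
Suppose $H_0(S,\tau)=0$. Given finitely many classes in $H_1(S,\tau)$, there are pairwise disjoint, properly embedded arcs $\gamma_1,\ldots,\gamma_m\subseteq S$ such that all the given classes lie in the span of the $[\gamma_j]$.
\end{lemma}

\begin{proof}
Represent the classes by sums of edges of a finite graph $G\subseteq S$, and let $C\cong\tau\times[0,1]$ be a collar of $\tau$ in $S$. By hypothesis every component of $S$ meets $\tau$, so a vertex of $G$ outside $C$ can be joined to $C$ by an arc. Adding to $C$ a thin finger along that arc gives a larger collar. We may therefore assume that $C$ contains all the vertices of $G$. After a slight further enlargement, the inner boundary of $C$ avoids the vertices and is transverse to the edges.

The closure of $G\setminus C$ now consists of finitely many disjoint arcs that end on the inner boundary of $C$. Prolong them to $\tau$ along the fibres of the collar, and call the resulting disjoint arcs $\gamma_1,\ldots,\gamma_m$. Modulo $C$, each edge of $G$ is a sum of some of the $\gamma_j$. Since $H_1(S,\tau)\to H_1(S,C)$ is an isomorphism, the lemma follows.
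\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be the genus of $\partial N$. The Mayer--Vietoris sequence of $\R^3=N\cup E$ gives $H_1(\partial N)\cong H_1(N)\oplus H_1(E)$. The two summands have the same dimension by (A), because $E\simeq\R^3\setminus N$. Hence $\dim H_1(E)=g$. Also, $E$ is path connected because $\partial N$ is.

By (A) we have $H_1(\R^3\setminus K)=0$. With Lemma \ref{lem:shift}, the reduced homology sequence of the pair $(\R^3\setminus K,E)$ therefore reads
\[
H_1(S,\tau)\stackrel{\beta}{\longrightarrow}H_1(E)\longrightarrow0\longrightarrow H_0(S,\tau)\longrightarrow\widetilde H_0(E)=0,
\]
where $\beta[\gamma]=[\partial D_\gamma]$. So $\beta$ is onto and $H_0(S,\tau)=0$. Applying Lemma \ref{lem:arcs} to preimages under $\beta$ of a basis of $H_1(E)$, we obtain disjoint disks $D_{\gamma_1},\ldots,D_{\gamma_m}$ whose boundaries span $H_1(E)$. Keep $g$ of them, say $D_1,\ldots,D_g$, whose boundaries form a basis.

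The union of the curves $\partial D_j$ does not separate $\partial N$. If it did, the boundary modulo $2$ of one complementary region would give a nontrivial relation among the $[\partial D_j]$ in $H_1(\partial N)$, and hence in $H_1(E)$.

Let $N'$ be the result of cutting $N$ along $D_1,\ldots,D_g$. Its boundary is obtained from $\partial N$ by replacing an annulus around each $\partial D_j$ with two disks. It is thus a connected closed surface of Euler characteristic $(2-2g)+2g=2$, that is, a sphere. By (B), $N'$ is a ball. So $N$ is a handlebody and $D_1,\ldots,D_g$ is a complete system of cutting disks. By Subsection \ref{subsec:sweep}, each $\partial D_j$ meets $\tau$ in exactly two points, transversally.
\end{proof}

\subsection{}\label{subsec:shift}
It remains to compute the homology of $(\R^3\setminus K,E)$.

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Wa\.zewski's homotopies
\[
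(p,s)\longmapsto p\cdot(s\,t^i(p)),\qquad
(p,s)\longmapsto p\cdot(s\,t^o(p)),\qquad 0\le s\le1,
\]
are strong deformation retractions of $U$ onto $N^i$ and of $V$ onto $N^o$, respectively. The first one also deforms $U\cap V$, within itself, onto $S$. Hence
\[
H_*(U,N^i)=0,\qquad H_*(V,N^o)=0,\qquad H_*(U\cap V,\tau)\cong H_*(S,\tau).
\]

The pairs $(U,N^i)$ and $(V,N^o)$ have union $(N\setminus K,\partial N)$ and intersection $(U\cap V,\tau)$. Their relative Mayer--Vietoris sequence \cite[Section 4.6]{spanier} is exact, because $U$ and $V$ are open and the surfaces $N^i$ and $N^o$ meet along their collared common boundary. Every third term of the sequence is zero, so the connecting map
\[
\delta:H_{k+1}(N\setminus K,\partial N)\longrightarrow H_k(U\cap V,\tau)\cong H_k(S,\tau)
\]
is an isomorphism. To evaluate it on $[D_\gamma]$, one regards $D_\gamma$ as a chain in $V$, takes its boundary $\gamma+\gamma'$, and discards the part $\gamma'$ that lies in $N^o$. Thus $\delta[D_\gamma]=[\gamma]$. Finally, since $\partial N$ is bicollared, excision shows that the inclusion $(N\setminus K,\partial N)\subseteq(\R^3\setminus K,E)$ induces isomorphisms in homology.
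\end{proof}

\begin{remark}
The only property of $K$ that we used is $H_1(\R^3\setminus K;\Z_2)=0$. This also follows from $\check H^1(K;\Z)=0$, by integral Alexander duality and the universal coefficient theorem. So Theorem \ref{thm:main} holds with integer coefficients as well.
\end{remark}

\end{document}
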